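\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\O{\mathcal{O}}
\def\Q{\mathbf{Q}}
\def\x{\bar x}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{center}
{\Large\bfseries On differential operators on stacks of branes\\[\smallskipamount]
wrapping singular hypersurfaces and orbifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The ring of differential operators on the stack $(x^2-\Delta(y))^n=0$ is determined for every polynomial $\Delta$, every $n$ and in any dimension. The stack splits into the $n$ hypersurfaces $w^2=\Delta^{2k+1}$, $0\le k<n$. For all ADE orbifolds and their higher-dimensional analogues the ring is simple and Noetherian, but for $n\geq2$ it is never a matrix algebra over the ring of one brane. The deviation is measured by a virtual representation of the orbifold group. We find it in closed form for all ADE types; it grows as $n^3-n$.
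\end{abstract}

\section{Introduction}

Merkulov \cite{Me} found that quantizing the $n$-tuple point gives the matrix algebra $\Mat(n)$. In the same way, the ring of differential operators on $n$ coincident hyperplanes is $\Mat(n)$ tensored with the ring of one hyperplane. We call this the \emph{matrix rule}. Melnikov and Solovyov \cite{MS} related it to D-branes and carried the calculation to singular configurations: the intersecting stacks $x^my^n=0$, a point on the cusp, and a point on $\C^2/\Z_m$. In the last two examples the brane is zero-dimensional. The case of a stack that \emph{wraps} the singular variety was not treated.

Several results on non-reduced varieties are available. Chamarie and Musson \cite{CM} settled the questions of simplicity and of the Noetherian property in dimension one. Ben-Zvi and Nevins \cite{BN} proved Morita equivalences for Cohen--Macaulay varieties with smooth bijective normalization, a class that contains no singular orbifold. The closest work is that of Levasseur and Stafford \cite{LS}. For a nondegenerate quadratic form $F$ in $N\ge3$ variables they identified the ring of the stack $F^n=0$ with a primitive quotient of $U(\mathfrak{so}_{N+2})$. The case $N=3$ is the orbifold $\C^2/\Z_2$. To our knowledge, quadrics are the only normal singular hypersurfaces whose stacks have been computed, and the method depends on their conformal symmetry.

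Here we treat all hypersurfaces $x^2=\Delta(y)$. They include the quadrics, the cusp, all ADE surfaces, and the quotients of a vector space by the rotation subgroup of a Coxeter group.

In Section 2 we show that a stack on such a hypersurface has the same differential operators as a direct sum of $n$ explicit hypersurfaces (Theorem \ref{split}). Section 3 contains the applications. The calculation of \cite{MS} for two stacks is extended to any dimension and any tangency (Theorem \ref{two}). On the cusp the matrix rule survives. On an orbifold the ring is expressed through quasi-invariants and is simple and Noetherian (Theorem \ref{orb}). It carries a charge in the representation ring of the orbifold group, which we compute for all ADE types (Theorem \ref{ade}). This charge shows that the matrix rule fails on every one of these singular orbifolds, for every $n\ge2$ (Theorem \ref{fail}). The longer proofs are in the appendices.

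\section{Splitting of a stack on a double cover}

All algebras and isomorphisms are over $\C$. We write $\D(B)$ for Grothendieck's ring of differential operators on a finitely generated commutative algebra $B$, and $\D(M)=\D(\C[M])$. It coincides with the quotient of the normalizer used in \cite{MS}; see \cite[Prop.~1.6]{SS}. Two standard facts are needed. If $b\in B$ is not a zero divisor, then
\begin{equation}\label{loc}
\D(B)=\{\theta\in\D(B[b^{-1}])\mid\theta B\subset B\}.
\end{equation}
If $E=\C[\xi]/(\xi-\xi_0)^n$, the matrix rule reads
\begin{equation}\label{mat}
\D(B\otimes E)=\D(B)\otimes\End E.
\end{equation}
For subspaces $L,L'\subset B[b^{-1}]$, let $\D(L,L')$ consist of the operators on $B[b^{-1}]$ that map $L$ into $L'$. We write $\D(\bigoplus_kL_k)$ for the ring of matrices whose $(k,l)$ entry lies in $\D(L_l,L_k)$.

Let $A=\C[y_1,\dots,y_\ell]$ and $0\neq\Delta\in A$. The hypersurface $M$ and the stack $M_n$ are defined by
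\[
R=\C[M]=A[x]/(x^2-\Delta),\qquad \C[M_n]=A[x]/(x^2-\Delta)^n.
\]
Let $\x$ be the class of $x$ in $R$, and put
\[
R_k=A\oplus A\x^{2k+1}\simeq A[w]/(w^2-\Delta^{2k+1}).
\]
All these subalgebras of $R$ have the same localization $R'=R[\Delta^{-1}]$.

\begin{thm}\label{split}
$\D(M_n)\simeq\D(R_0\oplus R_1\oplus\dots\oplus R_{n-1})$.
\end{thm}

\begin{proof}
Let $E=\C[\xi]/(\xi-1)^n$. Any $n$ distinct powers of $\xi$ form a basis of $E$, because the functionals $(\xi\partial_\xi)^i|_{\xi=1}$, $i<n$, take them to a Vandermonde matrix. The substitution $x\mapsto\x\otimes\xi$ defines an algebra homomorphism
\[
\C[M_n][\Delta^{-1}]\longrightarrow R'\otimes E.
\]
It takes the basis $1,x,\dots,x^{2n-1}$ over $A[\Delta^{-1}]$ to a basis, so it is an isomorphism. By (\ref{loc}) and (\ref{mat}), $\D(M_n)$ is the subring of $\D(R')\otimes\End E$ preserving
\[
L=\bigoplus_{j=0}^{2n-1}A\x^j\otimes\xi^j.
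\]

Consider two complete flags in $E$,
\[
F_i=\spn(1,\xi^2,\dots,\xi^{2i}),\qquad F_i'=\spn(\xi,\xi^3,\dots,\xi^{2i+1}).
\]
The Vandermonde argument gives $F_i\cap F'_{n-2-i}=0$, so the flags are opposite. Hence $E$ has a basis $e_0,\dots,e_{n-1}$ with
\[
F_i=\spn(e_0,\dots,e_i),\qquad F'_{n-1-i}=\spn(e_i,\dots,e_{n-1}).
\]
Since $A\x^{j+2}\subset A\x^j$, we obtain
\[
L=\sum_iA\x^{2i}\otimes F_i+\sum_iA\x^{2i+1}\otimes F'_i
=\bigoplus_{i=0}^{n-1}\bigl(A\x^{2i}\oplus A\x^{2n-1-2i}\bigr)\otimes e_i.
\]
The $i$th summand is $\x^jR_{n-1-j}$ with $j=\min(2i,2n-1-2i)$, and $j$ takes each value $0,\dots,n-1$ once. Conjugating by the diagonal matrix of the units $\x^j$ finishes the proof.
\end{proof}

For $n=2$ the splitting is the map $\phi\mapsto(\phi-x\partial_x\phi,\ \partial_x\phi)|_{x=\x}$, which takes $\C[M_2]$ onto $R_1\oplus R_0$. The proof uses the fact that a double cover produces only two flags. Configurations of subspaces were applied to differential operators on reduced curves by Cannings and Holland \cite{CH}.

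To pass from Theorem \ref{split} to modules over the Weyl algebra we use a standard Morita argument, as in \cite{SS,BEG}. Let $V$ be a vector space and $\O=\C[V]$.

\begin{lem}\label{morita}
Let $\Q$ be a finite direct sum of finitely generated subalgebras $Q\subset\O$. Suppose that each $Q$ contains a nonzero ideal of $\O$ and that each $\D(Q)$ is simple. Then $P=\D(\O,\Q)$ is a finitely generated projective right $\D(V)$-module, and
\[
\End_{\D(V)}P=\D(\Q),\qquad P\otimes_{\D(V)}\O=\Q.
\]
\end{lem}

\begin{proof}
The product $\D(\O,Q)\D(Q,\O)$ is a nonzero ideal of $\D(Q)$, so it contains $1$. Hence $1=\sum p_ip_i'$ in $\D(\Q)$, with $p_i\in P$ and $p_i'\in\D(\Q,\O)$. These elements form a dual basis for $P$. The action of $\D(\Q)$ on $P$ is faithful, and an endomorphism $\varphi$ of $P$ is left multiplication by $\sum\varphi(p_i)p_i'$. Finally, $q\mapsto\sum p_i\otimes p_i'q$ is inverse to the evaluation map $P\otimes\O\to\Q$.
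\end{proof}

\section{Examples}

\subsection{Intersecting stacks}

When the two sheets of the cover are separate components, they may have different multiplicities. Let $0\ne a\in A$ and $m\geq n$, and let $M_{m,n}$ be given by $x^m(x-a)^n=0$. Two simple branes meeting along $a^e=0$ have the ring of functions
\[
T_e=\{(\phi_1,\phi_2)\in A\oplus A\mid\phi_1-\phi_2\in a^eA\}.
\]
Since $T_e=A(1,1)+a^eA(1,0)$, the space $\D(T_e,T_{e'})$ consists of the pairs $(\theta_1,\theta_2)\in\D(A)^2$ such that $\theta_1-\theta_2$ and $\theta_1a^e$ lie in $a^{e'}\D(A)$.

\begin{thm}\label{two}
We have
\[
\D(M_{m,n})\simeq\D\bigl(T_{m+n-1}\oplus T_{m+n-3}\oplus\dots\oplus T_{m-n+1}\oplus A^{m-n}\bigr).
\]
The last $m-n$ summands lie on the first brane, so the entries in their rows and columns have only the component $\theta_1$.
\end{thm}

\begin{proof}
Put $x=a\xi$. Then $\C[M_{m,n}][a^{-1}]=A[a^{-1}]\otimes(E_1\oplus E_2)$, where $E_1=\C[\xi]/\xi^m$ and $E_2=\C[\xi]/(\xi-1)^n$. The operators on this algebra form $\D(A[a^{-1}])\otimes(\End E_1\oplus\End E_2)$. Identify $E_1\oplus E_2$ with the polynomials of degree less than $m+n$. Then $\C[M_{m,n}]=\bigoplus_jAa^j\otimes p_j$ for any polynomials $p_j$ of degree exactly $j$.

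The Jacobi operator
\[
C=\xi(\xi-1)\partial_\xi^2-\bigl[(m-1)(\xi-1)+(n-1)\xi\bigr]\partial_\xi
\]
preserves the ideals $(\xi^m)$ and $((\xi-1)^n)$. It is triangular on the monomials, with diagonal entries $\lambda_j=j(j+1-m-n)$. Choose the $p_j$ to be generalized eigenvectors. The spectrum of $C$ is $\lambda_0,\dots,\lambda_{m-1}$ on $E_1$ and $\lambda_0,\dots,\lambda_{n-1}$ on $E_2$. The only coincidences are $\lambda_j=\lambda_{j'}$ with $j'=m+n-1-j$.

For $j<n$ the eigenspace of $\lambda_j$ is therefore the sum of a line in $E_1$ and a line in $E_2$. Both components of $p_j$ are nonzero, because $\deg p_j<n$. We may take its $E_1$-component as $p_{j'}$, and the pair contributes $a^jT_{j'-j}$. The remaining $p_j$, with $n\le j<m$, lie in $E_1$ and contribute $a^jA$. Conjugation removes the units $a^j$.
\end{proof}

The orders of tangency follow the Clebsch--Gordan series and add up to $mn$. For $A=\C[y]$ and $a=y$, the action on $\bigoplus_eA/(y^e)$ gives the quotient $\Mat(mn)$. This is the finite-dimensional part that \cite{MS} associates with the intersection.

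\subsection{A stack on the cusp}

For $\Delta=y^3$ we have $R_k=\C[t^2,t^{6k+3}]$, and $\D(R_k)$ is simple \cite{SS}. By Theorem \ref{split} and Lemma \ref{morita}, $\D(M_n)$ is the endomorphism ring of a projective module of rank $n$ over the first Weyl algebra. So is $\Mat(n)\otimes\D(M)$. Such modules are free for $n\geq2$ \cite{We}. Hence the matrix rule holds on the cusp.

\subsection{A stack on an orbifold}

Let $W\subset GL(V)$ be a finite group generated by reflections of order two, real or complex, and let $G=W\cap SL(V)$. Let $\alpha_s$ be a linear form defining the mirror of a reflection $s$, and put $\delta=\prod_s\alpha_s$. Then $A=\O^W$ is a polynomial ring and $\O^G=A\oplus A\delta$. Thus $M=V/G$ is the hypersurface $x^2=\Delta$ with $\Delta=\delta^2$.

The algebra of quasi-invariants, introduced by Chalykh and Veselov \cite{CV}, is
\[
Q_k=\{\phi\in\O\mid\phi-s\phi\in\alpha_s^{2k+1}\O\ \text{ for all }s\}.
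\]
It is finitely generated and contains $\delta^{2k}\O$. We use two published facts about it: the map $V\to\operatorname{Spec}Q_k$ is bijective, and $\D(Q_k)$ is simple. See \cite{BEG} for Coxeter groups and \cite[\S2.3 and Theorem 1.2]{BC} in general.

Let $\Lambda=\D(V)\rtimes G$. This ring is simple, Noetherian and of global dimension $\dim V$. Set
\[
P_n=\bigoplus_{k=0}^{n-1}\D(\O,Q_k).
\]

\begin{thm}\label{orb}
$P_n$ is a finitely generated projective right $\Lambda$-module, and
\[
\D(M_n)\simeq\D(Q_0\oplus\dots\oplus Q_{n-1})^G=\End_\Lambda P_n.
\]
Hence $\D(M_n)$ is Morita equivalent to $\D(M)$. It is simple, left and right Noetherian, finitely generated, and of global dimension $\dim V$.
\end{thm}

\begin{proof}
An anti-invariant of $W$ lies in $Q_k$ exactly when $\delta^{2k+1}$ divides it. So $Q_k^G=R_k$. The group acts freely off the mirrors, so $\D(R')=\D(\O[\delta^{-1}])^G$. We claim that
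\[
\D(R_l,R_k)=\D(Q_l,Q_k)^G.
\]
The right side is clearly contained in the left. Let $\theta\in\D(R_l,R_k)$, and let $v$ lie on exactly one mirror, that of $s$. The closure of $A$ in the completed local ring $\hat\O_v$ is $\hat\O_v^{\,s}$. The closure of $R_k$ is therefore
\[
\hat Q_k=\{\phi\in\hat\O_v\mid\phi-s\phi\in\alpha_s^{2k+1}\hat\O_v\}.
\]
For large $N$ the operator $\delta^N\theta$ is continuous on $\hat\O_v$, so $\theta\hat Q_l\subset\hat Q_k$. Thus for $\phi\in Q_l$ the function $\theta\phi$ is regular and quasi-invariant along every mirror, and so lies in $Q_k$. This proves the claim.

Now apply Theorem \ref{split} and Lemma \ref{morita}. By averaging over $G$, the module $P_n$ is projective over $\Lambda$. It is a generator because $\Lambda$ is simple. The listed properties are Morita invariant; for finite generation see \cite{MoS}.
\end{proof}

By Quillen's theorem on filtered rings \cite[\S6]{Qu}, the map $U\mapsto U\otimes\D(V)$ identifies the representation ring $R(G)$ with $K_0(\Lambda)$. We call the class of a projective module $P$ its \emph{charge} and denote its character by $\chi_P$. Put $\chi_n=\chi_{P_n}$.

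For an actual representation $U$, the module $U\otimes\D(V)$ has the endomorphism ring
\begin{equation}\label{dm}
\bigl(\End U\otimes\D(V)\bigr)^G.
\end{equation}
This is the usual orbifold projection with Chan--Paton space $U$ \cite{DM}. The matrix rule would correspond to the trivial action on $U=\C^n$.

The charge can be read off from the functions. The module $\D(\O,Q_k)$ is graded by the Euler operator. It has a finite resolution by modules $U_i\otimes\D(V)$, with $U_i$ finite-dimensional graded $G$-modules. To get one, resolve the associated graded module for the Bernstein filtration equivariantly and lift. The resolution splits over $\D(V)$. Tensoring it with $\O$ and using Lemma \ref{morita} gives
\begin{equation}\label{charge}
\chi_n=\sum_{k=0}^{n-1}q_k,\qquad
q_k(g)=\lim_{t\to1}\frac{\tr(g\,t^{\deg}\mid Q_k)}{\tr(g\,t^{\deg}\mid\O)}.
\end{equation}

\begin{thm}\label{fail}
Let $G\neq1$ and $n\geq2$. Then $\D(M_n)$ is not isomorphic to the algebra (\ref{dm}) for any representation $U$. In particular, it is not a matrix algebra over $\D(M)$.
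\end{thm}

\begin{proof}
There is an element $g$ with $\chi_n(g)>n=\chi_n(1)$. In dimension two this follows from Theorem \ref{ade} below, and Appendix C reduces the general case to dimension two. So some irreducible representation has negative multiplicity in $\chi_n$. By Appendix B, the list of multiplicities in $\chi_P$ is an isomorphism invariant of the algebra $\End_\Lambda P$. For (\ref{dm}) all multiplicities are non-negative.
\end{proof}

\subsection{ADE orbifolds}

Let $V=\C^2$ and $G\ne1$. By the Shephard--Todd classification, the possible groups $W$ are those in the table below. The corresponding groups $G$ are all the nontrivial finite subgroups of $SL_2(\C)$, and $x^2=\Delta$ is the ADE equation. The number $h$ of reflections is the Coxeter number.

Let $N(g)$ be the number of ordered pairs of reflections $(s,s')$ with $ss'=g$. Equivalently, it is the number of reflections $s$ with $\tr(sg)=0$. Thus $N(g)=h$ for $g=\pm1$. For other $g$ it counts the reflections whose axis in $SO(3)$ is perpendicular to the axis of $g$. This gives:

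\begin{center}
\begin{tabular}{llll}
type & $W$ & $h$ & $N(g)$ for $g\neq\pm1$\\ \hline
$A_{m-1}$ & $G(m,m,2)$ & $m$ & $m$\\
$D_{r+2}$ & $G(2r,r,2)$ & $2r+2$ & $2r$ for diagonal $g$; otherwise $4$\\
$E_6$ & $G_{12}$ & $12$ & $4$ (order 4); $6$ (orders 3, 6)\\
$E_7$ & $G_{13}$ & $18$ & $8$ (order 8 and their squares);\\
 & & & $4$ (the rest of order 4); $6$ (orders 3, 6)\\
$E_8$ & $G_{22}$ & $30$ & $4$ (order 4); $6$ (orders 3, 6); $10$ (orders 5, 10)
\end{tabular}
\end{center}

\begin{thm}\label{ade}
If $g\in G$ has eigenvalues $e^{\pm i\vartheta}$, then
\[
\chi_n(g)=\frac{n^3-n}{6}\,(2-2\cos\vartheta)\,N(g)+\nu_n(g).
\]
Here $\nu_n(g)=n$, unless $g\neq\pm1$ and $g$ commutes with a reflection, in which case
\[
\nu_n(g)=\frac{1}{1+\cos\vartheta}\left(n+\frac{\sin2n\vartheta}{2\sin\vartheta}\right).
\]
\end{thm}

The proof is in Appendix A. If $-1\in G$, then $\chi_n(-1)=n+\frac23h(n^3-n)$. Otherwise $G$ is cyclic of odd order, and $\chi_n(g)>n$ for all $g\ne1$ and $n\ge2$. This is the inequality used in Theorem \ref{fail}.

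Since $\nu_n=n$ also at $\vartheta=\pi/2$, the second case matters only in types $D$ and $E_7$. For $\C^2/\Z_m$ the charge is
\[
[P_n]=n\cdot\mathbf1+m\,\frac{n^3-n}{6}\,(2\cdot\mathbf1-V).
\]
For $E_8$, label the representations by their dimensions, with $\mathbf2=V$, $\mathbf3=S^2V$ and $\mathbf4=S^3V$. Then
\[
[P_n]=n\cdot\mathbf1+\frac{n^3-n}{6}\,
\bigl(15\cdot\mathbf1-10\cdot\mathbf2+5\cdot\mathbf3-4\cdot\mathbf4+3\cdot\mathbf5-4\cdot\mathbf6+5\cdot\mathbf3'\bigr).
\]

The case $\C^2/\Z_2$ can be checked directly. There $Q_k=\C[u^2,u^{2k+1}]\otimes\C[v^2,v^{2k+1}]$, so $q_k(-1)=(2k+1)^2$. The sum over $k<n$ is $n(4n^2-1)/3$, as the theorem says. Two branes have the charge $6\cdot\mathbf1-4\cdot\mathrm{sgn}$.

The McKay correspondence \cite{GV} identifies $R(G)$ with the $K$-group of the minimal resolution. The multiplicity of a nontrivial irreducible representation becomes the degree on the corresponding exceptional curve. One brane has degree zero on all these curves, while a stack of two or more does not. This gives a quantitative form, for all ADE types, of the observation in \cite{MS} that differential operators detect the resolution.

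\appendix
\section{Calculation of the charge for ADE orbifolds}

\subsection{The character of quasi-invariants}

The description of quasi-invariants by the Knizhnik--Zamolodchikov equation is due to Felder and Veselov \cite{FV} and Berest and Chalykh \cite{BC}. The permutation of representations that appears is Opdam's twist \cite{Op}. We include a proof in rank two because we need the local formulas (b) and (c).

For any $k\in\Z$, let $Q_k$ consist of the $\phi\in\O[\delta^{-1}]$ such that, along the mirror of each $s$, the function $\phi+s\phi$ is regular and $\phi-s\phi$ has order at least $2k+1$. This extends the earlier definition, and $Q_{-1}=\delta^{-1}\O$. Let $T_k(g,t)$ be the graded trace of $\phi\mapsto\phi\circ g$ on $Q_k$. The final answer is symmetric under $g\to g^{-1}$, so this convention is harmless.

The central element $Z=\sum_s(1-s)$ acts on an irreducible representation $\sigma$ of $W$ by an integer $c_\sigma$. The equivariant polynomial maps $V\to\sigma$ have the Molien series
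\[
H_\sigma(t)=\frac1{|W|}\sum_{w\in W}\frac{\overline{\chi_\sigma(w)}}{\det(1-tw)}.
\]

\begin{lem}\label{kz}
For each $k\in\Z$ there is a permutation $\sigma\mapsto\sigma_k$ of the irreducible representations, with $\sigma_0=\sigma$, which preserves $\dim\sigma$ and $c=c_\sigma$ and has the following properties.
\begin{itemize}
\item[(a)] $T_k(g,t)=\sum_\sigma\chi_{\sigma_k}(g)\,t^{kc_\sigma}H_\sigma(t)$.
\item[(b)] If $gv=\zeta v$ and $v$ lies on no mirror, then $\chi_{\sigma_k}(g)=\zeta^{kc}\chi_\sigma(g)$.
\item[(c)] Let $g=\diag(\zeta,\zeta^{-1})$ and $s=\diag(1,-1)$ lie in $W$, and let $\chi^\pm$ denote the trace on the $\pm1$-eigenspace of $s$. Then
\[
\chi^+_{\sigma_k}(g)=\zeta^{kc}\chi^+_\sigma(g),\qquad
\chi^-_{\sigma_k}(g)=\zeta^{k(c-4)}\chi^-_\sigma(g).
\]
\end{itemize}
\end{lem}

\begin{proof}
Consider the equivariant equation
\[
d\Psi=-k\sum_s\frac{d\alpha_s}{\alpha_s}\,(1-\sigma(s))\,\Psi.
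\]
The sum of the residues is the scalar $-kc$. So the equation reduces to an ordinary one on $\mathbb P^1$, and its solutions are homogeneous of degree $-kc$.

Take coordinates $(a,b)$ in which $s=\diag(1,-1)$. The residue at $b=0$ is $K=\diag(0,-2k)$, in block form for the eigenspaces of $\sigma(s)$. On the line $a=1$ we look for a fundamental solution $\Phi(b)\,b^K$, where $\Phi=1+\sum_{j\ge1}\Phi_jb^j$. The recursion expresses $(j-\operatorname{ad}K)\Phi_j$ through the earlier terms. By equivariance its right side is block diagonal for even $j$ and off-diagonal for odd $j$. On these two spaces $j-\operatorname{ad}K$ has the nonzero eigenvalues $j$ and $j\pm2k$, respectively. The recursion is therefore solvable, and the series converges since the equation is Fuchsian. We get
\begin{equation}\label{local}
\Psi=a^{-kc}\,\Phi(b/a)\,\diag\bigl(1,(b/a)^{-2k}\bigr),\qquad
\Phi(-b)=\sigma(s)\Phi(b)\sigma(s).
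\end{equation}

Thus the monodromy around every mirror is trivial. As $V\setminus0$ is simply connected, all solutions are single-valued. They are homogeneous and meromorphic along the mirrors, hence rational. Let $\sigma_k$ be the representation of $W$ on the space of solutions. Evaluation defines isomorphisms $\Psi(v):\sigma_k\to\sigma$ with
\[
\Psi(wv)\,\sigma_k(w)=\sigma(w)\,\Psi(v).
\]
This relation gives (b). Comparing the leading terms of its diagonal blocks in (\ref{local}) gives (c). In the basis (\ref{local}) we have $\sigma_k(s)=\sigma(s)$, so $\sigma_k$ and $\sigma$ have the same character on reflections.

Let $J:\sigma_k\to\tau_k$ be an intertwiner. It is block diagonal at each mirror. By (\ref{local}), the equivariant function $\Psi_\tau J\Psi_\sigma^{-1}$ then has no poles, so it is a polynomial of degree $k(c_\sigma-c_\tau)$. For $\tau=\sigma$ it is constant, hence scalar, and so $\sigma_k$ is irreducible. If $J$ is invertible, the same argument applies to $J^{-1}$. The degree is then zero and $\sigma\simeq\tau$. So $\sigma\mapsto\sigma_k$ is a permutation, and it preserves the dimension and $c$.

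Finally, let $F:V\to\sigma$ be an equivariant rational map with poles only on the mirrors. The map $\Psi^{-1}F$ is equivariant with values in $\sigma_k$. Its components in the two eigenspaces of $s$ are its even and odd parts. By (\ref{local}), $F$ is polynomial exactly when the components of $\Psi^{-1}F$ lie in $Q_k$. So the $\sigma_k$-valued equivariant maps with components in $Q_k$ have the Hilbert series $t^{kc}H_\sigma(t)$. This is (a).
\end{proof}

\subsection{Proof of Theorem \ref{ade}}

The case $g=1$ is clear, so let $1\neq g\in G$ and $\zeta=e^{i\vartheta}$. By (\ref{charge}), $q_k(g)=(2-2\cos\vartheta)\,T_k(g,1)$. Define a class function on $W$ by $\varphi(w)=1/\det(1-w)$ if $1$ is not an eigenvalue of $w$, and $\varphi(w)=0$ otherwise.

Substitute the Molien series in (a). The identity and the reflections contribute terms that depend on $\sigma$ only through $\dim\sigma$ and $c_\sigma$. Writing $\tau=\sigma_k$, their sum is
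\[
\frac1{|W|}\sum_\tau\dim\tau\;\chi_\tau(g)\,t^{kc_\tau}
\left(\frac1{(1-t)^2}+\frac{h-c_\tau}{1-t^2}\right).
\]
Put $t=e^{-u}$ and expand the factor depending on $t$ at $u=0$. The coefficients of $u^{-2}$ and $u^{-1}$ have degree at most one in $c_\tau$. The constant term is $\frac12k(k+1)c_\tau^2$ plus terms of degree at most one.

The sum $|W|^{-1}\sum_\tau\dim\tau\,\chi_\tau(g)c_\tau^j$ is the coefficient of $g^{-1}$ in $Z^j$. It equals $0$, $0$ and $N(g)$ for $j=0,1,2$. Therefore
\begin{equation}\label{eps}
T_k(g,1)=\frac{k(k+1)}2N(g)+\epsilon_k,\qquad
\epsilon_k=\sum_\sigma\chi_{\sigma_k}(g)\,\langle\varphi,\chi_\sigma\rangle.
\end{equation}
We have $Q_0=\O$ and $Q_{-1}=\delta^{-1}\O$, and $\delta$ is $G$-invariant. Hence
\begin{equation}\label{init}
\epsilon_0=\epsilon_{-1}=\varphi(g).
\end{equation}

\emph{Case 1: $g=-1$, or $g$ commutes with no reflection.} Both $\zeta$ and $\zeta^{-1}$ have eigenvectors off the mirrors. By (b), $\zeta^c\chi_\sigma(g)=\zeta^{-c}\chi_\sigma(g)$. Hence $\chi_{\sigma_k}(g)$ depends only on the parity of $k$. By (\ref{init}), $\epsilon_k=\varphi(g)$ for all $k$.

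\emph{Case 2: $g\ne\pm1$ commutes with a reflection $s$.} Choose coordinates as in (c). If $-1\notin G$, then $W$ is dihedral with $G$ of odd order, and this case does not arise. So $-s$ is also a reflection, and $h$ is even. Call $\sigma$ even or odd according to the sign of $\sigma(-1)$.

For odd $\sigma$ the contributions of opposite reflections to the trace of $Z$ show that $c=h$. For even $\sigma$ the integer $c$ is also even. Otherwise (b) would make $\sigma_1$ odd, and then $c=h$, a contradiction. Hence the twist preserves the parity of $\sigma$.

Let $\sigma$ be even. Then $s$ and $-s$ act in the same way, both on $\sigma$ and on $\sigma_1$. Applying (c) to each of them gives
\[
\zeta^{c}\chi_\sigma^+(g)=\zeta^{-c}\chi^+_\sigma(g),\qquad
\zeta^{c-4}\chi_\sigma^-(g)=\zeta^{4-c}\chi^-_\sigma(g).
\]
So the even representations contribute to $\epsilon_k$ an amount that depends only on the parity of $k$.

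Let $\sigma$ be odd. The polynomial $\delta/ab$ is $g$-invariant, has degree $h-2$, and does not vanish at $(1,0)$. Hence $\zeta^{h-2}=1$, and (c) becomes
\[
\chi_{\sigma_k}(g)=\chi_\sigma(g)\cos2k\vartheta+i\,\chi_\sigma(sg)\sin2k\vartheta.
\]
The sum of $\chi_\sigma(w)\langle\varphi,\chi_\sigma\rangle$ over odd $\sigma$ is $\frac12(\varphi(w)-\varphi(-w))$. This equals $\cos\vartheta/(2\sin^2\vartheta)$ at $w=g$, and $i/(2\sin\vartheta)$ at $w=sg$. So the odd representations contribute
\[
\frac{\cos(2k+1)\vartheta}{2\sin^2\vartheta}.
\]
This takes the same value at $k=0$ and $k=-1$. By (\ref{init}) the even contribution is therefore constant. Its value at $k=0$ is $\frac12(\varphi(g)+\varphi(-g))=1/(2\sin^2\vartheta)$.

In the two cases we have found, respectively,
\[
(2-2\cos\vartheta)\,\epsilon_k=1
\qquad\text{and}\qquad
(2-2\cos\vartheta)\,\epsilon_k=\frac{1+\cos(2k+1)\vartheta}{1+\cos\vartheta}.
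\]
Summing (\ref{eps}) over $0\le k<n$ proves the theorem. \qed

\section{Proof of invariance of the charge}

We compare dimensions of simple modules after reduction modulo a large prime. This technique is familiar from rigidity results for Weyl algebras, for example \cite{Ti}.

\begin{prop}
Let $G\subset GL(V)$ be finite, and let $P,P'$ be nonzero finitely generated projective right $\Lambda$-modules with $\End_\Lambda P\simeq\End_\Lambda P'$. Then the multiplicities of the irreducible representations in $\chi_P$ and $\chi_{P'}$ agree up to a permutation.
\end{prop}

\begin{proof}
Both modules are generators, so there is an invertible $\Lambda$-bimodule $B$ with $P\otimes_\Lambda B\simeq P'$. There is also an isomorphism
\[
P\oplus(U_-\otimes\D(V))\simeq U_+\otimes\D(V),\qquad\chi_P=\chi_{U_+}-\chi_{U_-},
\]
and a similar one for $P'$.

The algebra $\Lambda$ is finitely presented. Hence these modules, the bimodule $B$, its inverse, and all the isomorphisms involved are given by finitely many matrices subject to finitely many equations. They are defined over a finitely generated subring of $\C$. Enlarge it to contain $1/|G|$ and the matrix entries of the irreducible representations of all subgroups of $G$. This ring maps to $\kappa=\overline{\mathbb F}_p$ for all large primes $p$. Take a large $p\equiv1\pmod{|G|}$ and pass to $\kappa$.

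Let $u_1,\dots,u_\ell$ be coordinates on $V$. The Weyl algebra over $\kappa$ is Azumaya over its centre $\mathcal Z=\kappa[u_i^p,\partial_i^p]$ \cite{Re}. The centre of $\Lambda$ is $\mathcal Z^G$, because $G$ acts faithfully on $\mathcal Z$. At a point $z$ of $\operatorname{Spec}\mathcal Z$ the Weyl algebra has one simple left module $S_z$. It is obtained from $S_0=\kappa[u_i]/(u_i^p)$ by a translation that commutes with the stabilizer $G_z$.

If $g\in G_z$ has eigenvalues $\zeta_i$, then $\zeta_i^p=\zeta_i$. So the Brauer character of $S_z$ at $g$ is
\[
\prod_i\bigl(1+\zeta_i+\dots+\zeta_i^{p-1}\bigr)=p^{\dim V^g}.
\]
The simple left $\Lambda$-modules over the orbit of $z$ are $S_{z,\rho}=\operatorname{Ind}_{G_z}^G(\rho^*\otimes S_z)$, with $\rho$ an irreducible representation of $G_z$. Consequently $\dim(P\otimes_\Lambda S_{z,\rho})=f_{P,z,\rho}(p)$, where
\[
f_{P,z,\rho}(t)=\frac1{|G_z|}\sum_{g\in G_z}t^{\dim V^g}\chi_P(g)\overline{\chi_\rho(g)}.
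\]

The functor $B\otimes_\Lambda-$ induces an automorphism of the centre. It therefore takes the modules $S_{0,\rho}$ bijectively to the modules $S_{z,\pi\rho}$ over a single orbit. Thus $f_{P',0,\rho}(p)=f_{P,z,\pi\rho}(p)$. Only finitely many polynomials $f$ occur, and they do not depend on $p$. For large $p$ we conclude that $f_{P',0,\rho}=f_{P,z,\pi\rho}$.

Let $r=\chi_P(1)$ and $r'=\chi_{P'}(1)$. The leading coefficients give $r'\dim\rho/|G|=r\dim\pi\rho/|G_z|$. Squaring and summing over $\rho$ gives $r'^2/|G|=r^2/|G_z|$. So $r'\geq r$, and by symmetry $r'=r$. Hence $G_z=G$. Setting $t=1$ gives $\langle\chi_{P'},\chi_\rho\rangle=\langle\chi_P,\chi_{\pi\rho}\rangle$.
\end{proof}

\section{Orbifolds of higher dimension}

Let $\ell=\dim V$ and $G\neq1$. Then $W$ has two distinct mirrors; let $L$ be their intersection. The reflections whose mirrors contain $L$ generate a group $W'$ of rank two. Take $1\ne g\in W'\cap G$, so that $V^g=L$. We show that $q_k(g)$ is the same for $W$ and for $W'$.

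Let $Q_k'\subset\O$ be the quasi-invariants of $W'$. They are the tensor product of $\C[L]$ with the quasi-invariants in rank two, and the factor $\C[L]$ cancels in (\ref{charge}). Let $\eta$ be the product of the $\alpha_s$ with $s\notin W'$. It is $W'$-invariant and does not vanish identically on $L$. The finitely generated $Q_k$-module $Y=Q_k'/Q_k$ is killed by $\eta^{2k}\in Q_k$.

Choose homogeneous generators of the algebra $Q_k$ that are eigenvectors of $g$. Let $b_i$ be those with eigenvalues $\lambda_i\neq1$, and let $d_i$ be their degrees. The Koszul complex gives
\[
\prod_i(1-\lambda_it^{d_i})\,\tr(g\,t^{\deg}\mid Y)=\sum_j(-1)^j\tr\bigl(g\,t^{\deg}\mid H_j(b;Y)\bigr).
\]
The $b_i$ cut out the fixed locus of $g$ in $\operatorname{Spec}Q_k$. This locus is $L$, because $V\to\operatorname{Spec}Q_k$ is bijective. The homology is therefore supported in $L\cap\{\eta=0\}$, which is empty or has dimension $\ell-3$. So either the trace on $Y$ vanishes, or its pole at $t=1$ has order at most $\ell-3$. The trace on $\O$ has a pole of order $\ell-2$. Hence $Y$ does not contribute to (\ref{charge}).

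Thus $\chi_n(g)$ is given by Theorem \ref{ade} for $W'$. For $n\ge2$ and a suitable $g$ it exceeds $n$, which completes the proof of Theorem \ref{fail}. We do not give a closed formula for $\chi_n(g)$ when $V^g$ has codimension greater than two.

\end{document}
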